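\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{qus}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\ii}{\mathrm i}
\newcommand{\hA}{\hat A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Solutions of Toda systems on flat tori]{The number of solutions of singular Toda systems on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count solutions of the $SU(N)$ Toda system on a flat torus with integral, non-critical singular sources. They are the points of a finite scheme of length $\frac1N\prod_k\dim V_k$, where $V_k$ is the irreducible representation attached to the $k$-th source. For $N=3$ the resulting upper bound is due to Chen and Lin, who expected it to be sharp. We prove that it is sharp for all non-critical parameters. In particular, with one source of strength $(n_1,n_2)$ there are exactly $(n_1+1)(n_2+1)(n_1+n_2+2)/6$ solutions on all but finitely many tori.
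\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Toda system is the higher rank version of the Liouville equation. It expresses the infinitesimal Pl\"ucker formulas for a holomorphic curve in projective space, and its singular sources record the ramification of the curve. We study it on a flat torus $E=E_\tau=\CC/\Lambda$, where $\Lambda=\ZZ+\ZZ\tau$. Given distinct points $p_1,\dots,p_r\in E$ and integers $n_{i,k}\ge0$, the $SU(N)$ Toda system is
\begin{equation}\label{e:Toda}
\Delta u_i+\sum_{j=1}^{N-1}C_{ij}e^{u_j}=4\pi\sum_{k=1}^r n_{i,k}\,\delta_{p_k},\qquad 1\le i\le N-1.
\end{equation}
Here $(C_{ij})$ is the Cartan matrix of type $A_{N-1}$. A solution is smooth away from the $p_k$, and $u_i-2n_{i,k}\log|z-p_k|$ is bounded near $p_k$. Put
\[
d_k=\sum_{i=1}^{N-1}(N-i)\,n_{i,k},\qquad d=\sum_{k=1}^rd_k .
\]
The parameters are called \emph{non-critical} if $\gcd(d,N)=1$. We assume this throughout. For $N=3$ it means that $\sum_kn_{1,k}\not\equiv\sum_kn_{2,k}\pmod 3$.

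For $N=2$ and one source, Chai, Lin and Wang \cite{CLW} counted the solutions using the Lam\'e equation of half-integer index. For $N=3$, existence follows from the variational theory of Battaglia, Jevnikar, Malchiodi and Ruiz \cite{BJMR}. Chen and Lin \cite{CL} reduced the $SU(3)$ system to polynomial equations for the accessory parameters of a third order differential equation. Combining a priori estimates with B\'ezout's theorem, they proved that the number of solutions is at most
\begin{equation}\label{e:CL}
\frac13\prod_{k=1}^r\frac{(n_{1,k}+1)(n_{2,k}+1)(n_{1,k}+n_{2,k}+2)}{2}.
\end{equation}

Our first result extends this bound to every rank. Let $\lambda^k$ be the partition of $d_k$ with $\lambda^k_N=0$ and $\lambda^k_{N-i}-\lambda^k_{N-i+1}=n_{i,k}$. We write $V_\lambda$ for the irreducible representation of $GL_N(\CC)$ with highest weight $\lambda$.

\begin{thm}\label{t:length}
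For any torus, any points $p_k$ and any non-critical parameters, the solutions of \eqref{e:Toda} are in bijection with the points of an explicit finite subscheme $Z\subset\PP^{d-1}$ of length
\[
M=\frac1N\prod_{k=1}^r\dim V_{\lambda^k}.
\]
In particular, there is at least one solution and there are at most $M$.
\end{thm}

\noindent The scheme $Z$ is given in Definition~\ref{d:Z}. For $N=3$, the number $M$ is \eqref{e:CL}. A count with multiplicities does not say how many distinct solutions there are. Chen and Lin gave examples indicating that their bound should be sharp, which leaves the following question.

\begin{qus}[Chen--Lin]\label{q:CL}
Is the bound \eqref{e:CL} sharp for all non-critical parameters?
\end{qus}

The most constrained case is that of a single source. The only continuous parameter is then $\tau$, so there is no room for a general position argument. Our main result answers Question~\ref{q:CL} affirmatively.

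\begin{thm}\label{t:sharp}
Let $N=3$ and fix non-critical parameters. For all tori $E$ outside finitely many isomorphism classes, the following hold.
\begin{enumerate}
\item If there is one source, of strength $(n_1,n_2)$, then \eqref{e:Toda} has exactly
\[
\frac{(n_1+1)(n_2+1)(n_1+n_2+2)}{6}
\]
solutions.
\item For any $r$, the number of solutions equals \eqref{e:CL} whenever $(p_1,\dots,p_r)$ lies outside a proper closed analytic subset of the configuration space of $E$.
\end{enumerate}
\end{thm}

\begin{example}\label{ex:02}
For $(n_1,n_2)=(0,2)$ there are two solutions on every torus except the hexagonal one, where there is one. So exceptional tori do occur.
\end{example}

Suppose that there is one source, at $0$. Chen and Lin showed that even solutions exist if and only if $n_1$ and $n_2$ are not both odd. They also found the generic number of even solutions when $n_1$ is odd, $n_2$ is even and $n_1<n_2$ \cite{CL}. We obtain this number in all cases.

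\begin{cor}\label{c:even}
Suppose that $n_1\not\equiv n_2\pmod3$ and that $n_1,n_2$ are not both odd. Let $m$ be the unique even number among $n_1+1$, $n_2+1$ and $n_1+n_2+2$. On all but finitely many tori there are exactly $m/2$ even solutions.
\end{cor}

Let us describe the proof of Theorem~\ref{t:sharp}(1). The differential equation has three accessory parameters $A,B,D$, of modular weights $1,2,3$. Suppose that multiple solutions exist for every $\tau$. The sum of $A^2$ over the multiple solutions is then a modular form of weight $2$ and level one, so it vanishes. On the other hand, an isomonodromy identity shows that $B$ is stationary at a multiple solution. At the cusp this places $A/2\pi\ii$ at the vertex of a real parabola. A sum of real squares can vanish only termwise. This forces every multiple solution to be even, and a parity argument excludes that possibility. Part (2) follows by letting the sources collide and applying the transversality theorem of Mukhin, Tarasov and Varchenko \cite{MTV}.

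\subsection*{Remarks for further directions}
We do not prove that Theorem~\ref{t:length} is sharp for all parameters when $N\ge4$. Proposition~\ref{p:glue} reduces this to one source in every rank, and Example~\ref{ex:simple} treats simple sources. For $N\ge4$ there are several accessory parameters of weight one, and our argument at the cusp no longer determines them. It would also be interesting to identify the exceptional tori in Theorem~\ref{t:sharp}.

Section~2 collects background. In Section~3 we describe the solutions by theta functions and prove Theorem~\ref{t:length}. In Section~4 we deduce Theorem~\ref{t:sharp} from a statement about the cusp, Lemma~\ref{l:key}, which is proved in Section~5.

\section{Preliminaries}

\subsection{Notation}
We write $x=e^{2\pi\ii z}$ and $q=e^{2\pi\ii\tau}$, and $x^s$ means $e^{2\pi\ii sz}$. Translation is denoted by $T_tf(z)=f(z+t)$. An Artin ring will mean a finite-dimensional local $\CC$-algebra.

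\subsection{Schubert conditions}\label{s:Schubert}
Let $U$ be an $N$-dimensional space of holomorphic functions near a point $p$. The orders at $p$ of its nonzero elements form the \emph{vanishing sequence} $v_0<\dots<v_{N-1}$. We say that $U$ has \emph{type} $\lambda$ at $p$ if $v_i=\lambda_{N-i}+i$. The Wronskian of $U$ then vanishes at $p$ to order exactly $|\lambda|$.

The \emph{Schubert condition} $\lambda$ at $p$ is
\begin{equation}\label{e:Schubert}
\operatorname{rank}\bigl(U\to\cO_p/(z-p)^{\lambda_{N-i}+i}\bigr)\le i,\qquad 0\le i\le N-1 .
\end{equation}
It says that the type of $U$ contains $\lambda$. It defines a Schubert variety of codimension $|\lambda|$ in a Grassmannian of jets, and in families we impose it by the vanishing of minors. Where the type is exactly $\lambda$, a family satisfying \eqref{e:Schubert} over an Artin ring has a basis of the form $(z-p)^{v_i}(1+O(z-p))$. See \cite{EH} for this language.

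\begin{thm}[Mukhin--Tarasov--Varchenko \cite{MTV}]\label{t:MTV}
Let $w_1,\dots,w_r$ be distinct real numbers. Let $\lambda^1,\dots,\lambda^r,\nu$ be partitions with at most $N$ parts such that $\sum_k|\lambda^k|=|\nu|$. Consider the $N$-dimensional spaces of polynomials with set of degrees $\{\nu_{N-i}+i\}$ and with type $\lambda^k$ at $w_k$ for all $k$. The number of distinct such spaces is the multiplicity of $V_\nu$ in $\bigotimes_kV_{\lambda^k}$.
\end{thm}

\subsection{Holomorphic curves}
Let $U$ be an $N$-dimensional space of entire functions without a common zero, equipped with a Hermitian inner product. An orthonormal basis gives a map $y:\CC\to\CC^N$. Put
\begin{equation}\label{e:Plucker}
e^{u_i}=\Delta\log\|y\wedge y'\wedge\dots\wedge y^{(i-1)}\|^2 .
\end{equation}
Call two spaces \emph{equivalent} if they differ by multiplication by a nowhere vanishing entire function. The following is classical \cite{Ca,JW,LWY}. We recall why integral sources cause no difficulty.

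\begin{prop}\label{p:curves}
Formula \eqref{e:Plucker} gives all solutions, periodic or not, of the lift of \eqref{e:Toda} to $\CC$. Here $U$ ranges over the spaces of type $\lambda^k$ at the points above $p_k$ and of type $0$ elsewhere. A solution determines $U$ with its inner product up to equivalence.
\end{prop}

\begin{proof}
The Pl\"ucker formulas say that \eqref{e:Plucker} is a solution. Conversely, choose entire functions $h_i$ whose zeros are the points above the $p_k$, with orders $n_{i,k}$. A solution can be written as $e^{u_i}=4|h_i|^2H_i/H_{i-1}$ with $H_0\cdots H_{N-1}=1$. The $H_i$ are smooth and positive by elliptic regularity.

Give the trivial bundle with holomorphic frame $e_0,\dots,e_{N-1}$ the metric $\diag(H_i)$, with Chern connection $\nabla$. Let $\phi e_{i-1}=h_ie_i\,dz$ and $\phi e_{N-1}=0$. The Toda system says that the unitary connection $\nabla+\phi-\phi^*$ is flat. In a flat unitary frame, $e_0$ is a holomorphic map $y$, and $y^{(i)}\equiv h_1\cdots h_i\,e_i$ modulo $e_0,\dots,e_{i-1}$. So $y$ has the required types and satisfies \eqref{e:Plucker}. The Frenet frame of any curve giving the same solution recovers this connection, which proves uniqueness.
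\end{proof}

\section{Theta functions and the scheme of solutions}

In this section $N\ge2$ is arbitrary and $\gcd(d,N)=1$. Thus $\zeta=e^{2\pi\ii d/N}$ is a primitive $N$-th root of unity.

\subsection{A normal form}
Let $S=x^{d/N}T_\tau$, so that $T_1S=\zeta ST_1$. For $c\in\CC^*$ put
\[
\Theta_c=\{f\text{ entire}\mid T_1f=f,\ S^Nf=cf\}.
\]
This is a space of theta functions of degree $d$ for the lattice $\ZZ+N\tau\ZZ$, so $\dim\Theta_c=d$. For $0\ne f\in\Theta_c$ let
\[
U_f=\operatorname{span}(f,Sf,\dots,S^{N-1}f).
\]
The $S^jf$ are eigenvectors of $T_1$ with distinct eigenvalues $\zeta^j$. Hence their Wronskian $W_f$ is not identically zero. It satisfies
\[
W_f(z+1)=(-1)^{d(N-1)}W_f(z),\qquad x^dW_f(z+\tau)=(-1)^{N-1}c\,W_f(z).
\]
Thus $W_f$ is a section of a line bundle $\mathcal M_c$ of degree $d$ on $E$. The map $c\mapsto\mathcal M_c$ identifies $\CC^*/q^\ZZ$ with $\operatorname{Pic}^d(E)$.

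Given $l\in\ZZ$, choose $j$ with $l+jd\equiv0\pmod N$. Then
\begin{equation}\label{e:shift}
\Theta_c\overset\sim\longrightarrow\Theta_{cq^l},\qquad f\mapsto x^{l/N}S^jf
\end{equation}
is a linear isomorphism which replaces $U_f$ by the equivalent space $x^{l/N}U_f$.

Call an $N$-dimensional space $U$ of entire functions \emph{periodic} if $T_1U$ and $T_\tau U$ are equivalent to $U$. The zeros of its Wronskian then form a divisor on $E$. The next lemma is a concrete form of Atiyah's classification of stable bundles on $E$ \cite{At}.

\begin{lemma}\label{l:normal}
Let $U$ be periodic, with Wronskian divisor $\mathfrak d$ of degree $d$. Choose $c$ with $\mathcal M_c\cong\cO(\mathfrak d)$. Then $U$ is equivalent to $U_f$ for a unique $[f]\in\PP(\Theta_c)$.
\end{lemma}

\begin{proof}
Write $T_1U=e^{\varphi}U$. The equation $h(z+1)-h(z)=-\varphi(z)$ has an entire solution, since $H^1(\CC^*,\cO)=0$. Replacing $U$ by $e^hU$, we may assume that $T_1U=U$.

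Now write $T_\tau U=e^\psi U$. A function which multiplies $U$ into itself is constant. So $\psi(z+1)-\psi(z)$ is constant, and $\psi+2\pi\ii sz$ is $1$-periodic for some $s$. By Fourier expansion, a $1$-periodic entire function is a constant plus $h(z+\tau)-h(z)$ with $h$ entire and $1$-periodic. We may therefore assume that $U$ is stable under $T_1$ and $x^sT_\tau$. The argument principle for the Wronskian gives $Ns=d$, so $U$ is stable under $S$.

Since $T_1S=\zeta ST_1$, the eigenvalues of $T_1$ on $U$ are simple and form a coset of the group of $N$-th roots of unity. After multiplying $U$ by some $e^{tz}$, we may assume that $1$ is one of them. If $f$ is an eigenvector for it, then $U=U_f$ and $f\in\Theta_{c'}$ for some $c'$. As $\mathcal M_{c'}\cong\mathcal M_c$, we can arrange $c'=c$ by \eqref{e:shift}.

Finally, suppose that $U_{f'}=gU_f$ with $f,f'\in\Theta_c$. Then $T_1g/g$ and $T_\tau g/g$ are constant, so $g$ is a multiple of some $e^{tz}$. The relation $T_1^N=1$ on both spaces gives $e^{tz}=x^{l/N}$ with $l\in\ZZ$. The relation $S^N=c$ gives $l=0$. Hence $U_{f'}=U_f$, and $[f']=[f]$ is the fixed line of $T_1$.
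\end{proof}

\subsection{The scheme $Z$}
In the following definition the $\lambda^k$ may be any partitions with at most $N$ parts and total size $d$. We fix lifts of the $p_k$ to $\CC$.

\begin{defn}\label{d:Z}
Choose $c$ with $\mathcal M_c\cong\cO(\sum_k|\lambda^k|p_k)$. Let $Z\subset\PP(\Theta_c)$ be the subscheme on which $U_f$ satisfies the Schubert condition $\lambda^k$ at $p_k$ for every $k$.
\end{defn}

Since $W_f$ has exactly $d$ zeros on $E$, at a point of $Z$ the type of $U_f$ is exactly $\lambda^k$ at $p_k$ and $0$ elsewhere. The Wronski map
\begin{equation}\label{e:Wronski}
\PP(\Theta_c)\longrightarrow\PP H^0(E,\mathcal M_c),\qquad [f]\mapsto[W_f]
\end{equation}
is given by forms of degree $N$ without a common zero, so it is finite. The support of $Z$ lies in one of its fibers. Hence $Z$ is finite.

One of the conditions defining $Z$ is redundant, by Abel's theorem. To compensate, we let the sources move together. Put $\tilde E=\CC/N\Lambda$. Let $\tilde Z\subset\PP(\Theta_c)\times\tilde E$ be the scheme of pairs $([f],t)$ such that $U_f$ satisfies the condition $\lambda^k$ at $p_k+t$ for every $k$.

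\begin{lemma}\label{l:copies}
The scheme $\tilde Z$ is a disjoint union of $N^2d^2$ copies of $Z$, one over each reduced point $t\in\frac1d\Lambda/N\Lambda$.
\end{lemma}

\begin{proof}
Over $\tilde Z$, the relative divisor of $W_f$ is $\sum_k|\lambda^k|(p_k+t)$. Its class is $\mathcal M_c$, so $d\cdot t=0$ in $E$, scheme-theoretically. Multiplication by $d$ is \'etale. Hence $\tilde Z$ is the disjoint union of its fibers over the stated points. For such a point, $T_t$ maps $\Theta_c$ to $\Theta_{cq^l}$ for some $l\in\ZZ$, and $T_tU_f=U_{T_tf}$. Together with \eqref{e:shift}, this identifies the fiber with $Z$.
\end{proof}

\begin{prop}\label{p:length}
The length of $Z$ is $\frac1N\prod_k\dim V_{\lambda^k}$.
\end{prop}

\begin{proof}
All elements $y$ of all the spaces $U_f$ satisfy $T_1^Ny=y$ and $S^Ny=cy$. They are therefore sections of one line bundle $\mathcal L$ of degree $Nd$ on $\tilde E$. The spaces $U_f$ form a vector bundle $\mathcal U\cong\cO(-1)^{\oplus N}$ on $\PP(\Theta_c)$.

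The condition at $p_k+t$ is a flagged degeneracy condition for the maps from $\mathcal U$ to the bundles of jets of $\mathcal L$ at $p_k+t$. The canonical bundle of $\tilde E$ is trivial. So each jet bundle $\mathcal J$ is filtered by copies of a translate $\mathcal L_k$ of $\mathcal L$. Let $H=c_1(\cO(1))$ and $\ell=c_1(\mathcal L)$. In cohomology we have
\[
c\bigl((\mathcal J-\mathcal U)\otimes\mathcal L_k^{-1}\bigr)=(1-H-\ell)^{-N}.
\]
The Kempf--Laksov formula \cite{KL}, \cite[\S14.3]{Fu} gives the class of the condition as the Jacobi--Trudi determinant in these Chern classes. This is
\[
s_{\lambda^k}(H+\ell,\dots,H+\ell)=\dim V_{\lambda^k}\cdot(H+\ell)^{|\lambda^k|}.
\]
The scheme $\tilde Z$ has the expected dimension zero, and Schubert varieties are Cohen--Macaulay. Its length is therefore
\[
\prod_k\dim V_{\lambda^k}\int_{\PP^{d-1}\times\tilde E}(H+\ell)^d=Nd^2\prod_k\dim V_{\lambda^k}.
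\]
Now apply Lemma~\ref{l:copies}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:length}]
By Proposition~\ref{p:curves}, a solution on $E$ gives a periodic space, and hence a unique point $[f]\in Z$ by Lemma~\ref{l:normal}. An inner product on $U_f$ gives a $\Lambda$-periodic solution exactly when $T_1$ and $S$ preserve it up to scale. The operators $T_1$ and $c^{-1/N}S$ generate a finite group acting irreducibly on $U_f$. So such an inner product exists and is unique up to scale. This gives the bijection, and Proposition~\ref{p:length} gives the length.
\end{proof}

\begin{example}\label{ex:simple}
If $d_k=1$ for all $k$, the solutions form a fiber of the map \eqref{e:Wronski}, which has degree $N^{d-1}$. So on every torus there are exactly $M=N^{d-1}$ solutions for generic $p_k$.
\end{example}

\section{Sharpness of the bound}

\subsection{Accessory parameters}\label{s:accessory}
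Let $N=3$, with one source of strength $(n_1,n_2)$ at $0$. We write $Z_\tau$ for $Z$, and put
\[
m_1=n_1+1,\qquad m_2=n_2+1,\qquad m_3=m_1+m_2 .
\]
Then $d=2n_1+n_2$ and $M=m_1m_2m_3/6$. As in \cite{CL}, consider the operator
\begin{equation}\label{e:L}
L=\partial_z^3-(a\wp+B)\partial_z+(b\wp'+A\wp+D).
\end{equation}
The rational constants $a,b$ are chosen so that the exponents at $0$ are
\[
\rho_0=-d/3,\qquad\rho_1=\rho_0+m_1,\qquad\rho_2=\rho_0+m_3 .
\]
In particular,
\[
a=\tfrac13(m_1^2+m_1m_2+m_2^2)-1>0 .
\]

We require that $L$ have three solutions $z^{\rho_i}(1+O(z))$ without logarithms. The Frobenius recursion meets obstructions at steps $m_1$ and $m_3$ for the exponent $\rho_0$, and at step $m_2$ for $\rho_1$. Setting the free coefficients equal to zero, we obtain three polynomials
\[
F_1,F_2,F_3\in\mathbb Q[A,B,D,g_2,g_3].
\]
If $A,B,D,g_2,g_3$ have weights $1,2,3,4,6$, then $F_i$ is homogeneous of weight $m_i$. Over any Artin ring, the required solutions exist if and only if all $F_i$ vanish. In that case the local monodromy at $0$ is the scalar $\zeta^{-1}$. Let
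\[
\mathcal Z=\operatorname{Spec}\CC[A,B,D,g_2,g_3]/(F_1,F_2,F_3),
\]
and let $\mathcal Z_\tau$ be its fiber over $(g_2(\tau),g_3(\tau))$. The B\'ezout count for such a system goes back to \cite{CL}. We derive the form that we need from Theorem~\ref{t:length}.

\begin{prop}\label{p:flat}
We have $Z_\tau\cong\mathcal Z_\tau$. The scheme $\mathcal Z$ is finite and flat of degree $M$ over $\operatorname{Spec}\CC[g_2,g_3]$.
\end{prop}

\begin{proof}
Let $W_0$ be a section of $\mathcal M_c$ with divisor $d\cdot[0]$. For a point $[f]$ of $Z_\tau$ over an Artin ring, $W_f$ is a unit times $W_0$. The local system $W_0^{-1/3}U_f$ is invariant under $\Lambda$ and has constant Wronskian. It has a basis $z^{\rho_i}(1+O(z))$ at $0$. Hence its annihilator has the form \eqref{e:L}, with all $F_i=0$. The operator determines $U_f$, and so determines $[f]$. This gives a closed embedding $Z_\tau\to\mathcal Z_\tau$. It is surjective on points, by Lemma~\ref{l:normal} applied to $W_0^{1/3}\ker L$. Thus $\mathcal Z_\tau$ is finite, of length at least $M$.

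Substitute $B=B_1^2$ and $D=D_1^3$. We obtain surfaces of degrees $m_1,m_2,m_3$ in $\PP^3$. Their affine intersection is finite, of length at least $6M=m_1m_2m_3$. Any further component of the intersection would contribute positively to the B\'ezout number \cite[\S12.2--12.3]{Fu}. So equality holds, and there are no intersection points at infinity. The first fact gives $Z_\tau\cong\mathcal Z_\tau$. The second says that $F_1,F_2,F_3,g_2,g_3$ vanish simultaneously only at the origin. They are therefore a homogeneous system of parameters, which gives finiteness and flatness.
\end{proof}

The reflection $z\mapsto-z$ acts on the operators \eqref{e:L} by
\[
\iota(A,B,D)=(-A,B,-D).
\]
It multiplies a polynomial of weight $m$ by $(-1)^m$. Even solutions correspond to the fixed points of $\iota$ on $Z_\tau$.

\subsection{One source}
The reduced scheme $\mathcal Z_{\rm red}$ is \'etale over the complement of a proper closed $\CC^*$-stable subset of the $(g_2,g_3)$-plane. We call $\tau$ \emph{general} if $(g_2(\tau),g_3(\tau))$ lies in this complement. This excludes finitely many tori, so $\tau$ is general whenever $\operatorname{Im}\tau$ is large. Near a general $\tau$, the points of $Z_\tau$ vary holomorphically and have constant multiplicities.

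\begin{lemma}\label{l:key}
Suppose that $\operatorname{Im}\tau_n\to\infty$, and that $\xi_n$ is a multiple point of $Z_{\tau_n}$ converging to $(A_*,B_*,D_*)$.
\begin{enumerate}
\item The number $A_*/2\pi\ii$ is real.
\item If $A_*=0$, then for large $n$ the point $\xi_n$ is fixed by $\iota$ and has local ring $\CC[A]/(A^2)$.
\end{enumerate}
\end{lemma}

We postpone the proof to Section~5.

\begin{proof}[Proof of Theorem~\ref{t:sharp}(1)]
We must show that $Z_\tau$ is reduced for general $\tau$. Let $\mathcal Z'$ be the reduced union of the components along which $\mathcal Z$ is generically non-reduced. For general $\tau$, its fiber is the set of multiple points of $Z_\tau$. Suppose that $\mathcal Z'$ is not empty.

By Proposition~\ref{p:flat}, each component of $\mathcal Z'$ is finite and dominant over the $(g_2,g_3)$-plane. It is also $\CC^*$-stable. The trace of $A^2$ from $\mathcal Z'$ is integral over $\CC[g_2,g_3]$, so it is a polynomial in $g_2,g_3$. It has weight $2$, so it is zero. Thus for general $\tau$,
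\begin{equation}\label{e:trace}
\sum_{\xi\in Z_\tau\text{ multiple}}A(\xi)^2=0 .
\end{equation}

Let $\tau\to\ii\infty$. The points of $Z_\tau$ stay bounded by Proposition~\ref{p:flat}, so along a subsequence they all converge. By Lemma~\ref{l:key}(1) and \eqref{e:trace}, every limit of multiple points has $A_*=0$. By Lemma~\ref{l:key}(2), some $Z_\tau$ has an $\iota$-fixed point with local ring $\CC[A]/(A^2)$. The involution acts by $-1$ on the socle of this ring.

However, the socle of a zero-dimensional local complete intersection in characteristic zero is spanned by the Jacobian determinant of its equations \cite{SS}. Here $\partial(F_1,F_2,F_3)/\partial(A,B,D)$ has weight $m_1+m_2+m_3-6=2m_3-6$. This is even, so $\iota$ acts by $+1$ on the socle. This contradiction shows that $\mathcal Z'$ is empty.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:even} and Example~\ref{ex:02}]
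On the line $A=D=0$, the two $F_i$ of odd weight vanish identically. The third is a polynomial in $B$. Its degree is exactly $m/2$, because $\mathcal Z$ is finite over $g_2=g_3=0$. For general $\tau$ it defines a closed subscheme of the finite reduced scheme $Z_\tau$, so its roots are distinct.

For $(n_1,n_2)=(0,2)$ the weights are $1,3,4$. Finiteness shows that the equations are equivalent to $A=D=0$ and $B^2=\kappa g_2$ for a constant $\kappa$. Theorem~\ref{t:sharp}(1) gives $\kappa\ne0$.
\end{proof}

\subsection{Several sources}
Here $N$ is again arbitrary. For a partition $\nu$ of $d$ with at most $N$ parts, let $Z(\nu)$ be the scheme of Definition~\ref{d:Z} for the single condition $\nu$ at $0$.

\begin{prop}\label{p:glue}
Fix $E$, and suppose that $Z(\nu)$ is reduced for all such $\nu$. Then for any $\lambda^1,\dots,\lambda^r$ of total size $d$, the scheme $Z$ is reduced for $(p_1,\dots,p_r)$ outside a proper closed analytic subset.
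\end{prop}

\begin{proof}
After a translation we may assume that $\sum_k|\lambda^k|p_k=0$ in $\CC$, so that $c$ is fixed. These configurations form a connected manifold. The schemes $Z$ form a finite family of constant length over it, which is therefore flat. The non-reduced fibers are cut out by its discriminant. So it suffices to find one configuration for which $Z$ has $M$ distinct points. We take $p_k=\epsilon w_k$, where the $w_k$ are distinct real numbers with $\sum_k|\lambda^k|w_k=0$ and $\epsilon\ne0$ is small.

Fix $\nu$ and $[f_0]\in Z(\nu)$, and put $v_i=\nu_{N-i}+i$. For $([f],t)$ near $([f_0],0)$, the space $T_tU_f$ has a unique basis
\[
y_i=z^{v_i}+\sum_{j\notin\{v_0,\dots,v_{N-1}\}}c_{ij}z^j .
\]
The $d$ functions $c_{ij}$ with $j<v_i$ cut out $\tilde Z(\nu)$, which is reduced by Lemma~\ref{l:copies}. They are therefore local coordinates on $\PP(\Theta_c)\times\tilde E$. For $j<v_i$, substitute $c_{ij}=\epsilon^{v_i-j}b_{ij}$. Then
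\[
\epsilon^{-v_i}y_i(\epsilon w)=w^{v_i}+\sum_{j<v_i,\ j\notin\{v_0,\dots,v_{N-1}\}}b_{ij}w^j+O(\epsilon)
\]
is holomorphic in $(b,\epsilon)$ near $\CC^d\times\{0\}$. At $\epsilon=0$ these functions parametrize all spaces of polynomials with set of degrees $\{v_i\}$.

Impose the condition $\lambda^k$ at $w=w_k$ for every $k$. This defines an analytic set of dimension at least one at each of its points. By Theorem~\ref{t:MTV}, its fiber over $\epsilon=0$ consists of $\mu_\nu$ points, where $\mu_\nu$ is the multiplicity of $V_\nu$ in $\bigotimes_kV_{\lambda^k}$. Each of them is isolated in this fiber, so it persists for all small $\epsilon$. We obtain $\mu_\nu$ distinct points of $\tilde Z$ near $([f_0],0)$. They have $t=0$ by Lemma~\ref{l:copies}.

The sets $Z(\nu)$ are pairwise disjoint. Hence for small $\epsilon$ the number of points of $Z$ is at least
\[
\sum_\nu\mu_\nu\,\frac{\dim V_\nu}{N}=\frac1N\prod_k\dim V_{\lambda^k}=M.\qedhere
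\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(2)]
Let $\nu$ be a partition of $d$ with at most three parts, and let $\bar\nu=(\nu_1-\nu_3,\nu_2-\nu_3,0)$. The size of $\bar\nu$ is prime to $3$. Multiply periodic spaces by $\sigma(z)^{\nu_3}$, where $\sigma$ is the Weierstrass sigma function. By Lemma~\ref{l:normal}, this gives a bijection between the points of $Z(\bar\nu)$ and those of $Z(\nu)$. The two schemes have the same length by Proposition~\ref{p:length}. So by part (1), all $Z(\nu)$ are reduced outside finitely many tori, and Proposition~\ref{p:glue} applies.
\end{proof}

\section{Proof of Lemma~\ref{l:key} and the expansion at the cusp}

We keep the notation of Section~\ref{s:accessory}. Let $M_1$ and $M_\tau$ be the monodromy matrices of $L$ along the sides of a period parallelogram centered at $0$. They have determinant $1$. At a point of $Z_\tau$ over an Artin ring, their commutator is the scalar $\zeta^{\pm1}$. Each of them is therefore conjugate to $\zeta$ times itself. It follows that
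\begin{equation}\label{e:traces}
\tr M_1=\tr M_1^{-1}=0,\qquad M_1^3=M_\tau^3=1 .
\end{equation}

\subsection{An isomonodromy identity}
The next lemma reflects the familiar principle that $B$ is canonically conjugate to $\tau$; compare \cite{ZT,Kr}. We need it over a non-reduced base, so we give the contour argument.

\begin{lemma}\label{l:iso}
Let $k\ge2$. Let $A,B,D$ be holomorphic functions of $\tau$ in a small disc, with values in $\CC[s]/(s^k)$, such that $F_1=F_2=F_3=0$. Then $\partial_sB=0$ in $\CC[s]/(s^{k-1})$.
\end{lemma}

\begin{proof}
Write $Ly=0$ as $\Psi'=\Omega\Psi$, where $\Omega$ is the companion matrix and the columns of $\Psi$ are the vectors $(y,y',y'')^t$ for a basis of solutions. Note that $\tr\Omega^2=2(a\wp+B)$.

Choose a generator $y$ of the fixed line of $M_1$, holomorphically in $\tau$, and use the basis $y,M_\tau y,M_\tau^2y$. By \eqref{e:traces} and the commutator relation, both monodromy matrices are now independent of $s$ and $\tau$. Working modulo $s^{k-1}$, put
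\[
X=\Psi^{-1}\partial_s\Psi,\qquad Y=\Psi^{-1}\partial_\tau\Psi .
\]
These are single-valued and meromorphic in $z$, since the local monodromy is a constant scalar. We have $X'=\Psi^{-1}(\partial_s\Omega)\Psi$. Translation by $1$ conjugates $X$ and $Y$ by $M_1$. Differentiating $\Psi(z+\tau)=\Psi(z)M_\tau$ gives
\[
X(z+\tau)=M_\tau^{-1}XM_\tau,\qquad Y(z+\tau)=M_\tau^{-1}\bigl(Y-\Psi^{-1}\Omega\Psi\bigr)M_\tau .
\]
So $\varphi=\tr(YX')$ is $1$-periodic, and
\[
\varphi(z+\tau)-\varphi(z)=-\tr(\Omega\,\partial_s\Omega)=-\partial_sB .
\]
Integration around the parallelogram gives $\partial_sB=2\pi\ii\Res_{0}\varphi$.

Near $0$, the Frobenius basis gives $\Psi=z^{-\diag(0,1,2)}G(z)\,z^{\rho}K$. Here $\rho=\diag(\rho_i)$, the matrix $K$ is independent of $z$, and $G$ is holomorphic. Moreover $G(0)$ is invertible and depends only on the exponents. Hence $G_1=G^{-1}\partial_sG$ and $G_2=G^{-1}\partial_\tau G$ vanish at $z=0$. We compute
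\[
\varphi=\tr\Bigl(G_2\bigl(G_1'+z^{-1}[G_1,\rho]\bigr)\Bigr)+\frac{d}{dz}\tr\bigl(K^{-1}(\partial_\tau K)\,X\bigr).
\]
The first term is holomorphic and the second is the derivative of a meromorphic function. So the residue is zero.
\end{proof}

\subsection{The first correction at the cusp}
For $|q|<|x|<1$ we have $\wp=(2\pi\ii)^2\bigl(P+\eta(q)\bigr)$, where $\eta$ is holomorphic at $q=0$ and
\[
P=\sum_{l\ne0}P_lx^l,\qquad P_l=\frac{l}{1-q^l},\quad P_{-l}=\frac{l\,q^l}{1-q^l}\quad(l\ge1).
\]
Introduce the coordinates
\[
\hA=\frac{A}{2\pi\ii},\qquad\beta=\frac{B}{(2\pi\ii)^2}+a\eta(q),\qquad\gamma=-\frac{D}{(2\pi\ii)^3}-\hA\,\eta(q).
\]
The involution $\iota$ changes the signs of $\hA$ and $\gamma$. With $\theta=x\partial_x$ and $\chi(t)=t^3-\beta t-\gamma$, we have
\[
(2\pi\ii)^{-3}L=\chi(\theta)-aP\theta+b\,(\theta P)+\hA P .
\]
Up to conjugacy, $M_1$ is the monodromy around the circle $|x|=1/2$. This monodromy is holomorphic in $(\hA,\beta,\gamma,q)$ for small $q$, including $q=0$. Let $\mathcal C$ be the analytic space defined by $\tr M_1=\tr M_1^{-1}=0$. By \eqref{e:traces}, the scheme $Z_\tau$ is contained in the fiber of $\mathcal C$ over $q$.

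\begin{lemma}\label{l:cusp}
Let $(\hA_*,\beta_0,\gamma_0,0)\in\mathcal C$. Then $\beta_0$ and $\gamma_0$ are rational, and $\beta_0\ne1$. Near this point $\mathcal C$ is smooth, with coordinates $(\hA,q)$. On it we have
\[
\beta=\beta_0+q\,\beta_1(\hA)+O(q^2),\qquad
\beta_1(\hA)=S_0\Bigl(\hA^2+\frac{3a\gamma_0}{\beta_0-1}\,\hA\Bigr)+\mathrm{const},
\]
with a constant $S_0\ne0$.
\end{lemma}

\begin{proof}
At $q=0$ the point $x=0$ is a regular singularity, whose exponents are the roots of $\chi$. Let $\alpha_1,\alpha_2,\alpha_3$ be the roots of $\chi_0=t^3-\beta_0t-\gamma_0$. The numbers $e^{2\pi\ii\alpha_j}$ are the three cube roots of unity. So the $3\alpha_j$ are integers, distinct modulo $3$. Hence $\beta_0$ and $\gamma_0$ are rational, and $18\beta_0=\sum_j(3\alpha_j)^2\equiv2\pmod3$. In particular $\beta_0\ne1$.

The roots are distinct, and so are their exponentials. Hence at $q=0$ the map $(\beta,\gamma)\mapsto(\tr M_1,\tr M_1^{-1})$ is locally invertible. It does not depend on $\hA$. By the implicit function theorem, $\mathcal C$ is a graph
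\[
\beta=\beta_0+q\beta_1(\hA)+O(q^2),\qquad\gamma=\gamma_0+q\gamma_1(\hA)+O(q^2).
\]

Fix a root $\alpha$ of $\chi_0$. On $\mathcal C$, the number $e^{2\pi\ii\alpha}$ is a simple eigenvalue of $M_1$. So there is a solution $y=x^\alpha\sum_{n\in\ZZ}c_nx^n$ with $c_0=1$, holomorphic in $(\hA,q)$. Its coefficients satisfy
\begin{equation}\label{e:rec}
\chi(\alpha+n)\,c_n+\sum_{l\ne0}P_l\bigl(\hA-a(\alpha+n-l)+bl\bigr)c_{n-l}=0 .
\end{equation}
Write $y=y_0+qy_1+O(q^2)$. Then $y_0$ is a Frobenius series, with no terms with $n<0$. The function $y_1$ solves an inhomogeneous regular singular equation whose right-hand side is $O(x^{\alpha-1})$. So $x^{-\alpha}y_1$ is meromorphic at $x=0$. Its pole is at most simple, because $\chi_0(\alpha+n)\ne0$ for $n\ne0$. Thus $c_n=O(q^2)$ for $n\le-2$.

Equation \eqref{e:rec} for $n=\pm1$ now gives
\[
c_1=-\frac{\hA-a\alpha+b}{\chi_0(\alpha+1)}+O(q),\qquad
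c_{-1}=-q\,\frac{\hA-a\alpha-b}{\chi_0(\alpha-1)}+O(q^2).
\]
Put $h(t)=(\hA-at+b)(\hA-at-a-b)$. The coefficient of $q$ in \eqref{e:rec} for $n=0$ yields
\begin{equation}\label{e:first}
\beta_1\alpha+\gamma_1=-\frac{h(\alpha)}{\chi_0(\alpha+1)}-\frac{h(\alpha-1)}{\chi_0(\alpha-1)} .
\end{equation}

Let $r_j$ and $r_j'$ be the residues of $h(t)/\bigl(\chi_0(t)\chi_0(t+1)\bigr)$ at $\alpha_j$ and $\alpha_j-1$. Multiply \eqref{e:first} by $\alpha/\chi_0'(\alpha)$ and sum over the roots. This gives $\beta_1=-\sum_j\alpha_j(r_j+r_j')$. The rational function is $O(t^{-4})$ at infinity, so
\[
\sum_j(r_j+r_j')=0,\qquad\sum_j\bigl(\alpha_jr_j+(\alpha_j-1)r_j'\bigr)=0 .
\]
Therefore $\beta_1=\sum_jr_j$. Define
\[
S_n=\sum_j\frac{\alpha_j^n}{\chi_0'(\alpha_j)\,\chi_0(\alpha_j+1)} .
\]
Up to terms independent of $\hA$, we have $h(t)=\hA^2-a(2t+1)\hA$. Hence
\[
\beta_1=S_0\hA^2-a(2S_1+S_0)\hA+\mathrm{const}.
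\]

Since $\chi_0(\alpha_j+1)=3\alpha_j^2+3\alpha_j+1-\beta_0$, we have
\begin{equation}\label{e:S}
3S_{n+2}+3S_{n+1}+(1-\beta_0)S_n=\begin{cases}0,&n=0,1,\\1,&n=2.\end{cases}
\end{equation}
Also $S_{n+3}=\beta_0S_{n+1}+\gamma_0S_n$. Subtracting the case $n=0$ of \eqref{e:S} from the case $n=1$, we get
\[
(\beta_0-1)(2S_1+S_0)=-3\gamma_0S_0 .
\]
This gives the stated formula for $\beta_1$. If $S_0$ were zero, these relations would give $S_1=S_2=S_3=S_4=0$ in turn. That contradicts the case $n=2$ of \eqref{e:S}.
\end{proof}

\subsection{Proof of Lemma~\ref{l:key}}
The points $\xi_n$ converge to a point $(\hA_*,\beta_0,\gamma_0,0)$ of $\mathcal C$. We work in the coordinates $(\hA,q)$ of Lemma~\ref{l:cusp}. For large $n$, the number $\tau_n$ is general. So for $\tau$ near $\tau_n$, the scheme $Z_\tau$ is given near $\xi_n$, inside the fiber of $\mathcal C$, by
\[
\bigl(\hA-\hA(\tau)\bigr)^k=0 .
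\]
Here $\hA(\tau)$ is holomorphic and $k\ge2$ is the multiplicity of $\xi_n$. Substituting $\hA=\hA(\tau)+s$, we obtain a family to which Lemma~\ref{l:iso} applies. At fixed $q$ we have $\partial_sB=(2\pi\ii)^2\partial_s\beta$. Hence the holomorphic function
\[
Q(\hA,q)=q^{-1}\frac{\partial\beta}{\partial\hA}
\]
vanishes to order at least $k-1$ in $\hA$ at $\xi_n$.

By Lemma~\ref{l:cusp}, the polynomial $Q(\hA,0)=\beta_1'(\hA)$ has degree exactly one. Letting $n\to\infty$, we find
\begin{equation}\label{e:vertex}
\hA_*=-\frac{3a\gamma_0}{2(\beta_0-1)} .
\end{equation}
This number is rational, which proves (1).

For small $q$, the function $Q(\,\cdot\,,q)$ has only one zero near $\hA_*$, and this zero is simple. So for large $n$ we have $k=2$, and $\xi_n$ is the only multiple point of $Z_{\tau_n}$ near the limit. If $\hA_*=0$, then $\gamma_0=0$ by \eqref{e:vertex}, because $a>0$. The limit is then fixed by $\iota$. Uniqueness gives $\iota\xi_n=\xi_n$, so $A(\xi_n)=0$. The local ring at $\xi_n$ is therefore $\CC[A]/(A^2)$, which proves (2). \qed

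\end{document}
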